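# Identifiability of Additive Noise Models without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal graph can be checked by regressing each variable on its parents and testing the residuals for joint independence. This is informative only if wrong graphs leave dependent residuals. For nonlinear mechanisms and continuous variables, general results of this kind have required three derivatives. We remove that requirement and list all exceptions. Let $Y=f(X)+N$, where the noise has a continuous positive density with monotone tails, the law of $X$ is arbitrary and $f$ is only measurable. We prove that a dependent pair of this form admits an additive noise model in the opposite direction if and only if its law lies in one of four explicit families. For continuous mechanisms that vary on an interval in the support of $X$, noise on a half-line adds two families and bounded noise adds none. For $d$ variables we deduce that, outside six classical families of noise laws, the graphs with jointly independent residuals are exactly the supergraphs of the true one. The $d$-variable Hilbert-Schmidt independence criterion (dHSIC) then recovers a causal order consistently.

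## 1 Introduction

We study the question of which causal graphs can produce jointly independent residuals. In its simplest form, one is given $Y=f(X)+N$ with $N$ independent of $X$, and asks whether also $X=g(Y)+M$ with $M$ independent of $Y$.

Our motivation is the DAG verification method of Pfister et al. (2018, Section 5.2). They regress every node of a candidate directed acyclic graph (DAG) on its parents and apply their dHSIC test to the residuals. The test detects every fixed dependence. Whether it detects a wrong *graph* is therefore a matter of identifiability, for which they rely on a result for smooth nonlinear mechanisms and Gaussian noise. The test itself needs neither assumption.

For linear mechanisms, identifiability follows from the Darmois–Skitovich theorem, and the only exception is Gaussian (Shimizu et al., 2006). For nonlinear mechanisms, Hoyer et al. (2009) showed that a backward model forces a differential equation. Zhang and Hyvärinen (2009) derived five classes into which the exceptions must fall. Peters et al. (2014, Theorem 28 and Corollary 31) extended the theory to DAGs. These nonlinear results work with positive densities and three derivatives, also for the competing model. They do not cover ReLU networks, regression trees, Laplace noise, or noise with restricted support. Discrete variables have a separate theory (Peters et al., 2011), and individual non-smooth models have been treated by inspecting cusps and supports (e.g., Han et al., 2026).

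The two-variable question is much older than causal discovery. It asks for all laws whose conditionals form location families in both directions, and goes back to Narumi (1923); see Arnold et al. (1999). Lajkó and Mészáros (2009) solve related equations without smoothness when the functions corresponding to $f$ and $g$ are given. Particular choices of $f$ and $g$ yield the independence properties of Lukacs (1955) and of Matsumoto and Yor (see Letac and Wesołowski, 2000). Koudou and Vallois (2012) allow $f=g^{-1}$ to be an unknown decreasing bijection of $(0,\infty)$, under smoothness and power series assumptions. Sasada and Uozumi (2024) and Gyotoku (2026) relate such properties to Yang–Baxter maps and to web geometry.

### 1.1 Contribution

Theorem 2.3 gives a necessary and sufficient condition for the existence of a backward model, in the form of an explicit list of joint densities. Nothing is assumed to be differentiable, and nothing is assumed about $g$ or $M$. For noise with full support, the cause and the mechanism are arbitrary, too. Many members of the list occur in the works above. What is new is that the list is complete in this generality.

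The smooth classification does not simply carry over. For instance, a ReLU mechanism with Laplace input and Laplace noise can be reversible (Example 4.1).

Theorem 3.2 transfers the result to any number of variables. Corollary 3.3 shows that dHSIC rejects every wrong graph and recovers a causal order.

The main difficulty is a functional equation in six unknown functions, two of which appear inside the others. We use two known ideas: averaging improves regularity (Járai, 2005), and monotonicity can be upgraded to convexity (Aczél et al., 2001). Neither applies at the outset, since our functions are not assumed to be smooth or monotone. Lemmas B.2 and B.5 supply the missing starting point.

## 2 Reversible additive noise models

### 2.1 Setting

**Definition 2.1 (regular noise).** A real random variable $N$ is *regular* if it has a density $p_N$ that is continuous and positive on an open interval $J$ and zero elsewhere. If $J=\mathbb R$, we also require $p_N$ to be monotone near $-\infty$ and near $+\infty$.

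The density may be multimodal or nowhere differentiable. It may jump or diverge at a finite endpoint of $J$.

**Setting 1 (two variables).** Let $X$ be a real random variable, let $N$ be regular and independent of $X$, and let $Y=f(X)+N$. Here $f$ is Borel and $f(X)$ is not a.s. constant. If $J\neq\mathbb R$, assume in addition that $f$ is continuous on an interval $I_0$ with $\mathbb P(X\in I_0)=1$, and non-constant on some interval contained in $I_0\cap\operatorname{supp}X$.

**Definition 2.2 (reversibility).** The pair $(X,Y)$ is *reversible* if $M:=X-g(Y)$ is independent of $Y$ for some Borel function $g$.

### 2.2 Classification

In Table 1, $t_+=\max\{t,0\}$, and each of $\chi_1,\chi_2$ is one of the functions $z$, $e^z$, $e^z-1$. Subject to the stated constraints, the parameters take all values for which the joint density is integrable.

| | Joint density, up to a constant | Mechanism | Noise density, up to a constant |
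|---|---|---|---|
| 1 | $\exp(-x^2-y^2+2\rho xy)$, with $0<\rho^2<1$ | $\rho x$ | $e^{-t^2}$ (Gaussian) |
| 2 | $\exp(ax+by-c_1e^x-c_2e^y-e^{x+y})$, with $c_i\ge0$ | $-\log(c_2+e^x)$ | $\exp(bt-e^t)$ (log-gamma) |
| 3 | $e^{ax+by}(c_0+c_1e^x+c_2e^y+c_3e^{x+y})^{-\gamma}$, with $c_i\ge0$, $c_0c_3\ne c_1c_2$, $\gamma>0$ | $\log\frac{c_0+c_1e^x}{c_2+c_3e^x}$ | $e^{bt}(1+e^t)^{-\gamma}$ (logit-beta) |
| 4 | $\exp(ax+by-\max\{l,x,y,x+y-r\})$, with $-\infty\le l<r\le\infty$ | $\min\{\max\{x,l\},r\}$ | $\exp(bt-t_+)$ (asymmetric Laplace) |
| 5 | $e^{-ax-by}(\chi_1(x)\chi_2(y)-c)^\gamma$ on $\{\chi_1(x)>0,\ \chi_1(x)\chi_2(y)>c\}$, with $c>0$, $\gamma\neq0$ | $\chi_2^{-1}(c/\chi_1(x))$ | $t^\gamma e^{-bt}$ (gamma) or $(e^t-1)^\gamma e^{-bt}$ (log-beta), $t>0$ |
| 6 | $e^{-x-y}$ on $\{x>x_0,\ y>f(x)\}$, with $x_0\ge-\infty$ | any non-increasing $f$ | $e^{-t}$, $t>0$ (exponential) |

*Table 1: The reversible models.*

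**Theorem 2.3 (classification of reversible models).** *Assume Setting 1. Then $(X,Y)$ is reversible if and only if, after an invertible affine change of $X$ and one of $Y$, it has a joint density from Table 1. The mechanism and the noise are then those of the same row, up to null sets and a constant moved from one to the other. Rows 1–4 correspond to $J=\mathbb R$, and rows 5–6 to a half-line. If $J$ is bounded, the pair is never reversible.*

The proof occupies Appendices A–C. We first show that, apart from row 6, reversibility forces continuous log-densities and regression functions with
$$\xi(x)+\nu(y-f(x))=\eta(y)+\mu(x-g(y)).$$
Each point at which $\nu$ is not locally affine spreads along a level curve of $y-f(x)$, and likewise for $\mu$ and $x-g(y)$. If these curves coincide, we obtain row 4. If they cross, all six functions turn out to be smooth, and solving a differential equation gives rows 1, 2, 3 and 5.

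We call a noise law *exceptional* if it is an affine image of a Gaussian, log-gamma, logit-beta, asymmetric Laplace, gamma or log-beta law. The symmetric Laplace and exponential laws are included.

**Corollary 2.4 (exceptional noise).** *A regular noise law occurs in some reversible model of Setting 1 if and only if it is exceptional.*

*Proof.* Necessity is Theorem 2.3. For given noise parameters, the following choices give integrable joint densities:

- row 1: any $\rho$;
- row 2: $a=c_1=c_2=1$;
- row 3: $a=b$ and $(c_0,c_1,c_2,c_3)=(1,1,1,2)$;
- row 4: $a=b$, $l=0$ and $r=1$;
- row 5: $a=c=1$, $\chi_1(z)=z$ and $\chi_2(z)\in\{z,e^z-1\}$;
- row 6: $x_0=0$ and $f(x)=1/x$. ∎

Thus Student noise, for example, makes the direction identifiable for every cause and every measurable mechanism with non-constant $f(X)$. Uniform, beta and log-normal noise do so for the continuous mechanisms of Setting 1.

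**Remark 2.5 (post-nonlinear models).** Let $Y=\varphi(f(X)+N)$ with $\varphi$ Borel and injective, and with $X,f,N$ as in Setting 1. If $J=\mathbb R$ and $N$ is not exceptional, there is no representation $X=\psi(g(Y)+M)$ with $\psi$ Borel and injective and $M$ independent of $Y$. Otherwise $(\psi^{-1}(X),\varphi^{-1}(Y))$ would be reversible.

## 3 Causal inference with $d$ variables

### 3.1 Graphs with jointly independent residuals

Superscripts denote indices, and $\mathbf{PA}^j_{\mathcal G}$ is the vector of parents of $X^j$ in a DAG $\mathcal G$.

**Setting 2 ($d$ variables).** Let $\mathcal G_0$ be a DAG on $\{1,\dots,d\}$ and let
$$X^j=f^j(\mathbf{PA}^j_{\mathcal G_0})+N^j,\qquad j=1,\dots,d,$$
with Borel functions $f^j$ and jointly independent $N^j$. Assume one of the following.

**(a)** The noise of every non-root node is regular with $J=\mathbb R$. For every edge $k\to j$, there is a set of values $z$ of the other parents of $j$, of positive probability, for which

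- $f^j(X^k,z)$ is not a.s. constant, and
- $(f^j(\cdot,z),N^j)$ is not a mechanism–noise pair of Table 1, up to affine changes and $\mathbb P^{X^k}$-null sets.

**(b)** All $N^j$ are regular, those of non-root nodes are not exceptional, and all $f^j$ are continuous. For every edge $k\to j$, the function $f^j$ is non-constant along some segment that is parallel to the $k$-th axis and on which the joint density is positive.

In (a) the roots may have any laws. For non-exceptional noise, the edge conditions only say that each mechanism depends on each of its parents. For Gaussian noise, (a) holds whenever each $f^j$ is nonlinear in each parent, in the sense that a set of sections of positive probability is not a.e. affine.

**Definition 3.1 (compatible graph).** A DAG $\mathcal G$ is *compatible* if there are Borel functions $g^j$ for which the residuals $X^j-g^j(\mathbf{PA}^j_{\mathcal G})$, $j=1,\dots,d$, are jointly independent.

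**Theorem 3.2 (identifiability of the graph).** *Assume Setting 2. A DAG $\mathcal G$ is compatible if and only if $\mathcal G\supseteq\mathcal G_0$. In particular, the law of $(X^1,\dots,X^d)$ determines $\mathcal G_0$.*

See Appendix D for the proof. It removes one sink at a time, as in the RESIT procedure of Peters et al. (2014).

### 3.2 Consistency of DAG verification

We use dHSIC with Gaussian kernels of fixed bandwidth and recall the following from Pfister et al. (2018, Sections 2 and 3). The population value is nonnegative and vanishes exactly under joint independence. It is the mean of a Lipschitz function $h$ of $2d$ independent observations, with $|h|\le4$. The estimator is the V-statistic of $h$, which is nonnegative. The bootstrap test rejects if the estimator exceeds its $(1-\alpha)$-quantile under resampling from the product of the empirical marginals.

Suppose that all $X^j$ have finite variance and that we observe $2n$ iid copies. For a DAG $\mathcal G$, use the first half to estimate each $\mathbb E(X^j\mid\mathbf{PA}^j_{\mathcal G})$ by a method whose mean integrated squared error tends to zero. Suitable nearest neighbour estimators do this for every distribution with finite variance (Stone, 1977). Let $\widehat\Theta_n(\mathcal G)$ be the dHSIC estimator of the residuals on the second half.

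**Corollary 3.3 (consistency).** *Assume Setting 2 and finite variances, and let $\alpha\in(0,1)$. With probability tending to one,*

1. *every minimizer of $\widehat\Theta_n$ over the fully connected DAGs contains $\mathcal G_0$, and*
2. *the bootstrap test, applied to the estimated residuals, rejects every $\mathcal G\not\supseteq\mathcal G_0$.*

The proof is in Appendix D. Given Theorem 3.2, it follows the lines of Kpotufe et al. (2014), Mooij et al. (2016) and Pfister et al. (2018). We make no claim about the level of the test when the residuals are estimated.

## 4 Examples

**Example 4.1 (a reversible ReLU model).** Let $X$ and $N$ have densities $\frac14e^{-|x|/2}$ and $\frac12e^{-|t|}$, and let $Y=X_++N$. The joint density is proportional to
$$\exp(x/2+y-2\max\{0,x,y\}).$$
Hence $X-Y_+$ is independent of $Y$, with density proportional to $\exp(s/2-2s_+)$. This is row 4 for $(2X,2Y)$. No test of residual independence can orient this edge.

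The next two examples show that the main assumptions of Setting 1 cannot be dropped.

**Example 4.2 (discontinuous noise density).** Write $\bar x=\lfloor x\rfloor+\frac12$ and consider the density proportional to
$$\exp\big(-|\bar x|-|\bar y|+\tfrac12\operatorname{sgn}\bar x\,\operatorname{sgn}\bar y\big).$$
It is an additive noise model with $f(x)=-\mathbf 1_{\{x<0\}}$ and $p_N(t)\propto e^{-|\lfloor t\rfloor|}$. It is reversible by symmetry, but it is not in Table 1.

**Example 4.3 (bounded noise and a discrete cause).** If $X\in\{0,1\}$, $N$ is uniform on $(0,1)$ and $Y=X+N$, then $X=\lfloor Y\rfloor$. Some condition on $X$ and $f$ is therefore needed for bounded noise.

## 5 Summary

We have listed all reversible additive noise models in Setting 1 (Theorem 2.3), and hence all regular noise laws for which identifiability can fail (Corollary 2.4). In Setting 2, joint independence of the residuals singles out the supergraphs of the true DAG (Theorem 3.2), and dHSIC finds a causal order consistently (Corollary 3.3).

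The monotonicity of the tails is used only in Lemma A.3, and we do not know whether it is necessary. Noise with disconnected support and vector-valued variables are not covered.

## Appendix A: Reduction to a functional equation

We write $\Delta_\delta h=h(\cdot+\delta)-h$, and use $\propto$ for equality up to a positive factor. For any real random variable $R$,
$$v\mapsto\mathbb E\arctan(R+v)\ \text{ is a homeomorphism from }\mathbb R\text{ onto }(-\pi/2,\pi/2).\tag{A.1}$$
The shift $v$ is thus a continuous function of the law of $R+v$.

**Lemma A.1 (small shifts).** *Let $W$ be an open interval, let $\delta_k\to0$ be nonzero, and put $W_k=W\cap(W-\delta_k)$.*

1. *If $m\neq0$ is a locally finite measure on $W$ and $m(\cdot+\delta_k)=c_km$ on $W_k$ for all $k$, then $m$ has a density $ce^{-az}$.*
2. *Let $h$ be continuous on $W$. If each $\Delta_{\delta_k}h$ is constant on $W_k$, then $h$ is affine. If each is monotone, then $h$ is convex or concave.*

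*Proof.* The hypotheses survive convolution with a narrow smooth probability density, and the conclusions pass to the limit. So we may assume that $m$ and $h$ are smooth functions. Divide the differences by $\delta_k$ and let $k\to\infty$ along a subsequence. In the first case $m'=-am$ with $-a=\lim(c_k-1)/\delta_k$. In the second, $h'$ is constant or monotone, respectively. ∎

For the rest of this appendix, assume Setting 1 and reversibility. Both are preserved by affine changes of $X$ and $Y$, and by moving constants between a regression function and its noise. We may therefore take $J$ to be $(0,1)$, $(0,\infty)$ or $\mathbb R$.

Computing $\mathbb P(X\in\cdot\,,Y\in\cdot)$ in both models shows that, for almost every $y$,
$$Q_y(dx):=p_N(y-f(x))\,\mathbb P^X(dx)=p_Y(y)\,\mathbb P^{M+g(y)}(dx),\tag{A.2}$$
where $p_Y(y)=Q_y(\mathbb R)$. Let $K'$ be the set of $y$ for which (A.2) holds with $0<p_Y(y)<\infty$. It contains almost every point of $\operatorname{supp}f(X)+J$.

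If $J\ne\mathbb R$, put $D=I_0\cap\operatorname{supp}X$ and $C=\operatorname{supp}M$. Let $D_1$ be a component of $D$ on which $f$ is non-constant. Its closure is a component of $\operatorname{supp}X$. Comparing supports in (A.2) gives
$$C_y:=\overline{\{x\in D:\ y-f(x)\in J\}}=C+g(y),\qquad y\in K'.\tag{A.3}$$

**Lemma A.2 (bounded noise).** *The case $J=(0,1)$ does not occur.*

*Proof.* The set $C$ has countably many gaps and countably many nondegenerate components. By (A.3), only countably many lengths occur among the gaps and components of all the $C_y$, $y\in K'$.

*Step 1: $f$ is monotone on $D_1$.* Otherwise $f$ has, on some $[x_1,x_2]\subset D_1$, a maximum strictly above both endpoint values or a minimum strictly below both. Consider a maximum at $x^*$, and let $y\in K'$ be slightly below $f(x^*)$. The interior of the component of $\{f\ge y\}$ containing $x^*$ is a gap of $C_y$. Since $f=y$ at its endpoints, its length is strictly decreasing in $y$. This gives uncountably many lengths, a contradiction. For a minimum, use $\{f\le y-1\}$. After a reflection of $X$, the function $f$ is non-decreasing on $D_1$.

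*Step 2: $f(D_1)=\mathbb R$.* Put $\zeta(y)=\sup\{x\in D_1:f(x)<y\}$ and suppose that $u_0=\inf f(D_1)$ is finite. For $y\in K'$ slightly above $u_0$, the closed interval from $\inf D_1$ to $\zeta(y)$ is a component of $C_y$, and $\zeta$ is strictly increasing there. Counting lengths forces $\inf D_1=-\infty$. Then every $C_y$ contains a left half-line. This fails for $y\in K'$ slightly above $u_0+1$. The upper end is symmetric. Since $f$ is continuous on $I_0$ and unbounded at both ends of $D_1$, we also get $D_1=I_0$.

*Step 3.* For almost every $y$ we now have $C_y=[\zeta(y-1),\zeta(y)]$, and these intervals have a common length $\ell>0$. It follows that $I_0=\mathbb R$, that $f(x+\ell)=f(x)+1$, and that $g(y+1)=g(y)+\ell$ a.e. Comparing (A.2) at $y$ and $y+1$ gives $\mathbb P^{X-\ell}\propto\mathbb P^X$ on $\{y-1<f<y\}$. These open intervals cover $\mathbb R$, and $X$ has full support, so the factor does not depend on $y$. Hence $\mathbb P^{X-\ell}=\mathbb P^X$, which is impossible. ∎

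The remaining cases lead to the following situation.

**Setting 3 (normal form).** Let $I,K$ be open intervals, and let $f:I\to\mathbb R$ and $g:K\to\mathbb R$ be continuous and non-constant. Assume one of the following.

- *Two-sided case:* $I=K=J=\mathbb R$.
- *One-sided case:* $J=(0,\infty)$, both $I$ and $K$ are unbounded above, and $f$ is a decreasing homeomorphism from $I$ onto $K$ with inverse $g$.

Write $t=y-f(x)$ and $s=x-g(y)$. Let $\Omega\subset I\times K$ be the connected open set $\{t\in J\}=\{s\in J\}$. The log-densities $\xi,\eta,\nu,\mu$ of $X,Y,N,M$ are continuous on $I,K,J,J$, respectively, and $\nu$ is not affine. The joint density vanishes off $\Omega$ and equals $e^L$ on $\Omega$, where
$$L(x,y)=\xi(x)+\nu(y-f(x))=\eta(y)+\mu(x-g(y)).\tag{A.4}$$

**Lemma A.3 (noise with full support).** *If $J=\mathbb R$, suitable versions of the densities and of $f,g$ satisfy the two-sided case of Setting 3.*

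*Proof. Step 1: continuity of $g$.* The density $p_N$ is bounded, so $p_Y$ is continuous and positive. Put $q(x,y)=p_N(y-f(x))/p_Y(y)$. The law $q(\cdot,y)\mathbb P^X$ is continuous in $y$ in total variation. By (A.1) and (A.2), $g$ has a continuous version, and
$$q(\cdot,y)\,\mathbb P^X=\mathbb P^{M+g(y)}\quad\text{for all }y.\tag{A.5}$$
Since $f(X)$ is not constant, $X$ and $Y$ are dependent, so $g$ is not constant.

*Step 2: the density of $M$.* Choose $y_1<y_2$ with $g(y_1)\ne g(y_2)$. For $v\in V_0:=g([y_1,y_2])$, let $r(v)$ be the smallest preimage of $v$ in $[y_1,y_2]$. Integrate (A.5) at $y=r(v)$ over $v\in V_0$. The right side becomes absolutely continuous, and the left side is equivalent to $\mathbb P^X$. Thus $X$ and $M$ have densities.

The set of pairs $(y,y')$ with $g(y)=g(y')$ is separable, and $q$ is continuous in $y$. For almost every $x$, therefore, $p_X(x)q(x,y)=p_X(x)q(x,y')$ holds for all these pairs at once. By compactness of $[y_1,y_2]$, the function $v\mapsto p_X(x)q(x,r(v))$ is then continuous on $V_0$. By Fubini's theorem, for almost every $x$ it equals $p_M(x-v)$ for almost every $v$.

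So $p_M$ has a continuous version. On almost every interval $x-V_0$ it is either positive or identically zero, and hence it is positive on $\mathbb R$. We obtain
$$p_X(x)\,p_N(y-f(x))=p_Y(y)\,p_M(x-g(y))\quad\text{for a.e. }x\text{ and all }y.\tag{A.6}$$

*Step 3: $p_M$ is bounded.* Choose $y_0\in(y_1,y_2)$ with $2g(y_0)=g(y_1)+g(y_2)$. There is a constant $c$ such that, for every $u$, the inequality $p_N(y_0-u)\le c\,p_N(y-u)$ holds for all $y\in[y_1,y_0]$ or for all $y\in[y_0,y_2]$. For large $|u|$ this follows from the monotone tails, and for the other $u$ from continuity and positivity.

By (A.6), $p_M(x-g(y_0))\le c'p_M(x-g(y))$ for the corresponding $y$, where $c'$ does not depend on $x$. The points $x-g(y)$ cover an interval of length $|g(y_2)-g(y_1)|/2$. Since $p_M$ integrates to one, it is bounded.

*Step 4.* Step 1 now applies with the two directions exchanged. It gives continuous versions of $p_X>0$ and of $f$, so (A.6) holds everywhere. Finally, $\nu$ is not affine because $e^\nu$ is integrable. ∎

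**Lemma A.4 (noise on a half-line).** *If $J=(0,\infty)$, then after affine changes we have either row 6 or the one-sided case of Setting 3.*

*Proof. Step 1: supports.* The sets $C_y$ increase with $y$, and they are distinct for distinct $y$ in the interior of $f(D_1)$. So $g$ takes uncountably many values on $K'$.

The set $\{\delta:C+\delta\subset C\}$ is closed, is stable under addition, and contains $g(y)-g(y')$ for $y<y'$ in $K'$. It therefore has nonzero elements arbitrarily close to $0$, and so contains a half-line starting at $0$. Since $C\ne\mathbb R$, we may reflect and shift to get $C=[0,\infty)$.

By (A.3), $\operatorname{supp}X$ is the closure of an interval $I=(x_0,\infty)\subset I_0$, with $x_0\ge-\infty$. For $y\in K'$ we have $f\ge y$ on $I$ to the left of $g(y)$, and $f\le y$ to the right. Hence $f$ is non-increasing on $I$, and we may take
$$g(y)=\inf\{x\in I:f(x)<y\},\qquad y\in K:=(\inf\nolimits_I f,\infty).$$
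For $y\in K'$ in the interior of $f(I)$ we have $f(g(y))=y$, so $Q_y(\{g(y)\})=0$. Thus $M>0$ and $X\in I$ a.s. Let $\nu=\log p_N$ on $J$.

*Step 2: affine $\nu$ gives row 6.* If $\nu$ has slope $-b$, then $Q_y\propto e^{bf}\mathbb P^X$ on $(g(y),\infty)$. By (A.2), $\mathbb P^M(\cdot+\delta)\propto\mathbb P^M$ on $(0,\infty)$ for all $\delta=g(y)-g(y')$ with $y<y'$ in $K'$. By Lemma A.1, $M$ is exponential, say with rate $a$. Then $e^{bf}\mathbb P^X\propto e^{-ax}dx$ on $I$. The joint density is proportional to $e^{-ax-by}$ on $\{x\in I,\ y>f(x)\}$, which is row 6 after scaling. From now on, let $\nu$ be non-affine.

*Step 3: $f$ is unbounded above.* Otherwise $g$ is constant above $\sup_I f$, so $Q_y\propto Q_{y'}$ for $y,y'\in K'$ above that level. Then $\Delta_{y'-y}\nu$ is constant on $y-f(I)$, and Lemma A.1 makes $\nu$ affine on the interior of this interval. These interiors cover $J$, a contradiction.

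*Step 4: $f$ is strictly decreasing.* Suppose that $f=u$ on a maximal interval with endpoints $x_1<x_2\le\infty$, and put $\ell=x_2-x_1$. By Step 3, $x_1>x_0$. As $y\downarrow u$ in $K'$, the numbers $\delta=x_1-g(y)$ are positive and tend to zero, and (A.2) gives
$$\mathbb P^M(\cdot+\delta)\propto\mathbb P^X(\cdot+x_1)\quad\text{on }(0,\ell).$$
Lemma A.1 applies to the right side, with differences of these $\delta$ as shifts. So $\mathbb P^M$ has a density $ce^{-as}$ on $(0,\ell+\delta)$ for some $\delta>0$.

If $\ell<\infty$, let $y\uparrow u$ and $y\downarrow u$ in $K'$. Then $g(y)$ tends to $x_2$ and to $x_1$, respectively. In both cases $Q_y$ converges vaguely to $Q_u\ne0$ on $(x_2,\infty)$. Hence $\mathbb P^{M+x_1}\propto\mathbb P^{M+x_2}$ there, that is, $\mathbb P^M(\cdot+\ell)\propto\mathbb P^M$ on $(0,\infty)$.

Whether or not $\ell$ is finite, $M$ is therefore exponential. It follows that $Q_y\propto Q_{y'}$ on $\{f<y\}$ for $y<y'$ in $K'$. So $\Delta_{y'-y}\nu$ is constant on $(0,y-\inf_If)$, and $\nu$ is affine, a contradiction.

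*Step 5: densities.* Now $f:I\to K$ is a homeomorphism with inverse $g$. Test (A.2) against continuous functions with compact support in $(g(y_0),\infty)$, for $y$ near $y_0\in K$. This shows that $p_Y$ has a continuous positive version on $K$, with which (A.2) holds for all $y\in K$.

Put $y=f(v)$ and integrate over $v$ in compact subintervals of $I$. As in Lemma A.3, $X$ and $M$ have densities. For almost every $x\in I$,
$$p_M(x-v)=p_X(x)\,p_N(f(v)-f(x))/p_Y(f(v))\quad\text{for a.e. }v\in(x_0,x).$$
There are arbitrarily large such $x$ with $p_X(x)>0$, so $p_M$ has a continuous positive version on $J$. By (A.2), $p_X$ has one on $I$, and (A.4) follows. ∎

## Appendix B: Regularity of the solutions

Throughout this appendix, assume Setting 3.

### B.1 Monotonicity and the piecewise linear case

**Lemma B.1 (no period).** *If $I=K=\mathbb R$, there is no $(\sigma,\tau)\ne(0,0)$ with $\Delta_\sigma f\equiv\tau$ and $\Delta_\tau g\equiv\sigma$.*

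*Proof.* Such a shift preserves $\Omega$. By (A.4), the difference $L(x+\sigma,y+\tau)-L(x,y)$ equals both $\Delta_\sigma\xi(x)$ and $\Delta_\tau\eta(y)$, so it is constant. Comparing total masses shows that it is zero. But a probability density cannot be periodic. ∎

We use the following sets.

- $U$ and $V$ are the interiors of $f(I)$ and $g(K)$.
- $T$ and $S$ consist of the points of $J$ at which $\nu$ and $\mu$, respectively, are not locally affine. They are closed in $J$.
- $A$ and $B$ consist of the points at which $f$ and $g$, respectively, are not locally constant.
- In the two-sided case, $A^\circ=S+V$ and $B^\circ=T+U$. In the one-sided case, $A^\circ=I$ and $B^\circ=K$. These sets are open.

**Lemma B.2 (monotonicity).** *The set $S$ is nonempty. The function $f$ is strictly monotone on each component of $A^\circ$, and $g$ on each component of $B^\circ$. For $(x,y)\in\Omega$,*
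$$x\in A^\circ\text{ and }t\in T\quad\Longleftrightarrow\quad y\in B^\circ\text{ and }s\in S.\tag{B.1}$$
*Moreover, $A^\circ=A\cap f^{-1}(U)$ and $B^\circ=B\cap g^{-1}(V)$.*

*Proof.* If $x\notin A$ or $t\notin T$, then near $(x,y)$ the function $L$ is a function of $x$ plus a function of $y$. Conversely, suppose that $L$ has this form near $(x,y)$ and that $x\in A$. Choose $x_k\to x$ with $\delta_k=f(x)-f(x_k)\ne0$. Then $\Delta_{\delta_k}\nu$ is constant on a fixed neighbourhood of $t$, so $t\notin T$ by Lemma A.1. The same reasoning applies to the right side of (A.4). Hence
$$x\in A\text{ and }t\in T\quad\Longleftrightarrow\quad y\in B\text{ and }s\in S.\tag{B.2}$$
Since $A$ and $T$ are nonempty, so is $S$. This settles the one-sided case.

In the two-sided case, let $x$ be a local extremum of $f$, not necessarily strict. For small $\delta>0$, the intermediate value theorem gives $z_\delta\in[x-\delta,x]$ with $f(z_\delta+\delta)=f(z_\delta)$. By (A.4), $\Delta_\delta\mu$ is constant on $z_\delta-V$. By Lemma A.1, $\mu$ is affine on $x-V$, which means that $x\notin A^\circ$.

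So $f$ has no local extremum in $A^\circ$ and is strictly monotone on each component. In particular, $A^\circ\subset A\cap f^{-1}(U)$. The same holds for $g$, and (B.1) follows from (B.2).

Finally, let $x\in A\cap f^{-1}(U)$ and pick $t\in T$. Then $y=f(x)+t\in B^\circ$, and $s\in S$ by (B.2). So $x\in A^\circ$ by (B.1). The argument for $B^\circ$ is the same. ∎

Since $\mu$ is not affine either, Setting 3 is symmetric in the two directions. For $t\in J$, put
$$s_t(x)=x-g(f(x)+t).$$

**Lemma B.3 (coinciding level curves).** *If $s_t$ is locally constant on $A^\circ$ for every $t\in T$, then we have row 4.*

*Proof.* In the one-sided case, the hypothesis gives $s,t>0$ with $x-s\in I$ and $f(x-s)=f(x)+t$ for all $x\in I$. Then $I=K=\mathbb R$, contrary to Lemma B.1. So we are in the two-sided case.

Let $A_1$ be a component of $A^\circ$, let $t\in T$, and let $s\in S$ be the value of $s_t$ on $A_1$. Then $A_1-s=g(f(A_1)+t)\subset V$. As $s+V$ is an interval in $A^\circ$, we get $A_1=s+V$. The function $g$ maps $t+U\subset B^\circ$ injectively into $V$, and it already maps $t+f(A_1)$ onto $V$. So $f(A_1)=U$.

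Also, $f$ on $A_1$ and $g$ on $t+U$ are monotone in the same direction. Since $A_1$ and $t$ were arbitrary, we may reflect $X$ so that all these restrictions increase.

Then $f$ is non-decreasing on $\mathbb R$. Indeed, suppose that $x_1<x_2$ and $f(x_1)>u>f(x_2)$. The last point of $(x_1,x_2)$ with $f=u$ lies in $A\cap f^{-1}(U)=A^\circ$, but $f$ does not increase there. Likewise, $g$ is non-decreasing. It follows that $A^\circ=A_1=:(l,r)$, that $f$ is constant on either side of $A_1$, and that $t+U=g^{-1}(V)$ for every $t\in T$.

Suppose that $t\neq t'$ lie in $T$, with corresponding values $s,s'$. Then $t+U=t'+U$, so $U=\mathbb R$, $g$ is strictly increasing and $s\ne s'$. From $s+V=s'+V$ we get $A_1=V=\mathbb R$. Now $(\sigma,\tau)=(s-s',t'-t)$ contradicts Lemma B.1. So $T$ is a single point, and by (B.1) so is $S$.

Move both points to $0$ and rescale $X$ and $Y$. By integrability we then have, up to constants, $\nu(t)=bt-t_+$ and $\mu(s)=as-s_+$. Also $g(f(x))=x$ on $A_1$. For $x<x'$ in $A_1$, put $y=f(x)$ and $y'=f(x')$. Evaluating
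$$L(x,y)+L(x',y')-L(x,y')-L(x',y)\tag{B.3}$$
on both sides of (A.4) gives $y'-y=x'-x$. After a shift of $Y$, we have $f(x)=\min\{\max\{x,l\},r\}$.

Fix $y_0\in(l,r)$ and substitute $\xi(x)=\eta(y_0)+\mu(x-y_0)-\nu(y_0-f(x))$ into (A.4). Up to a constant,
$$L=ax+by-\max\{y,f(x)\}-(x-r)_+=ax+by-\max\{l,x,y,x+y-r\}.\qquad∎$$

### B.2 Smoothness where the level curves cross

A *cell* is an open rectangle $W\times Z\subset\Omega$ all of whose points satisfy the equivalent conditions in (B.1). On a cell, $f$ and $g$ are strictly monotone. Moreover, $\nu$ is affine on no subinterval of $Z-f(W)$, and $\mu$ on no subinterval of $W-g(Z)$.

A strictly monotone function is *tame* if it is locally absolutely continuous, with a derivative that is locally of bounded variation and locally bounded away from zero. Inverses and compositions of tame functions are tame. A strictly monotone difference of convex functions is tame on some subinterval.

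The next three lemmas also hold with the two directions exchanged.

**Lemma B.4 (transfer of regularity).** *Let $W\times Z$ be a cell and let $m\ge0$.*

1. *If $f$ is tame on a subinterval of $W$ and $\nu$ is $C^m$ on $Z-f(W)$, then $g\in C^{m+1}(Z)$.*
2. *If $f$ is $C^\infty$ on a subinterval of $W$, then $g\in C^\infty(Z)$ and $g'\ne0$ on $Z$.*

*Proof.* Replace $W$ by the subinterval, chosen in part 2 so that $f'\ne0$ on it. Let $\phi\in C_c^\infty(W)$ have integral zero, and put $w=(\phi/|f'|)\circ f^{-1}$. Integrating (A.4) against $\phi$ gives
$$(\nu*w)(y)+c=\Phi(g(y)),\qquad\Phi(v):=\int\phi(x)\mu(x-v)\,dx.\tag{B.4}$$
The function $\Phi$ is $C^\infty$, with $\Phi'(v)=\int\phi'(x)\mu(x-v)\,dx$. For a given $y\in Z$ we can choose $\phi$ with $\Phi'(g(y))\ne0$, because $\mu(\cdot-g(y))$ is not affine on $W$. Near $y$, the function $g$ is then as smooth as $\nu*w$.

In part 1, $w$ has bounded variation, so $(\nu*w)'=\nu*dw$ is $C^m$. In part 2, $w$ is $C^\infty$, and so is $g$. Moreover, $w$ then ranges over all test functions on $f(W)$ with integral zero. Some choice has $(\nu*w)'(y)\ne0$, and (B.4) gives $g'(y)\neq0$. ∎

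**Lemma B.5 (emergence of convexity).** *For every cell $W\times Z$, the function $f$ is tame on some subinterval of $W$.*

*Proof.* If $g$ is affine on a subinterval of $Z$, the claim follows from Lemma B.4. Assume that it is not. Let $F$ be the inverse of $f$ on $W$, and put $T_0=Z-f(W)$.

Fix $(x_0,y_0)$ in the cell, and let $u_0=f(x_0)$ and $t_0=y_0-u_0$. Choose $\rho>0$ with $[u_0-2\rho,u_0+2\rho]\subset f(W)$ and $[y_0-4\rho,y_0+4\rho]\subset Z$. Put
$$U'=(u_0-\rho,u_0+\rho),\quad Z'=(y_0-3\rho,y_0+3\rho),\quad T'=(t_0-\rho,t_0+\rho).$$

*Step 1: generic shifts.* Call $\delta\in(0,\rho)$ *generic* if $\Delta_\delta\nu$ is constant on no subinterval of $T_0\cap(T_0-\delta)$. Fix an open interval $P\subset T_0$ with rational endpoints. Consider the $\delta$ for which $P+\delta\subset T_0$ and $\Delta_\delta\nu$ is constant on $P$. If one of them were a limit of others $\delta_k$, then $\Delta_{\delta_k-\delta}\nu$ would be constant on $P+\delta$, making $\nu$ affine there. So these $\delta$ are isolated, and all but countably many $\delta$ are generic.

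*Step 2: an invariance.* Let $\delta$ be generic, and suppose that $\Delta_\delta F$ is not monotone on $U'$. It then has a local extremum $u^*\in U'$. So there are $u_k\to u^*$ and $\tau_k\downarrow0$ with $\Delta_\delta F(u_k+\tau_k)=\Delta_\delta F(u_k)$. Equivalently,
$$\sigma_k:=F(u_k+\tau_k)-F(u_k)=F(u_k+\delta+\tau_k)-F(u_k+\delta).$$
Put $x=F(u_k)$ and $x'=F(u_k+\delta)$, and define
$$h_k(y)=\nu(y-u_k)-\nu(y-u_k-\delta),\qquad\beta_k(y)=g^{-1}\big(g(y+\tau_k)-\sigma_k\big).$$
For large $k$, the map $\beta_k:Z'\to Z$ is well defined, continuous and increasing. It converges uniformly to the identity.

Compute $L(x+\sigma_k,y+\tau_k)-L(x'+\sigma_k,y+\tau_k)$ in two ways. The left side of (A.4) gives $h_k(y)$ plus a constant. The right side gives $L(x,\beta_k(y))-L(x',\beta_k(y))$, which is $h_k(\beta_k(y))$ plus a constant. Therefore
$$h_k(\beta_k(y))=h_k(y)+c_k,\qquad y\in Z'.\tag{B.5}$$

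*Step 3: $\beta_k$ has no fixed point for large $k$.* If $\beta_k$ were the identity for infinitely many $k$, then $g$ would be affine on $Z'$ by Lemma A.1. So suppose that $\beta_k$ is not the identity but has a fixed point. Then $c_k=0$, and some fixed point $y^*\in Z'$ is an endpoint of an interval of non-fixed points. Since $\beta_k$ is increasing, the forward or the backward orbit of each point of this interval converges to $y^*$. By (B.5), $h_k$ is constant on the interval. This contradicts the genericity of $\delta$.

*Step 4: $\Delta_\delta\nu$ is monotone on $T'$.* Pass to a subsequence along which the signs of $\beta_k-\mathrm{id}$ and of $c_k$ are fixed. Let $y<y'$ lie in $Z'$. Iterate $\beta_k$, starting from $y$ if $\beta_k>\mathrm{id}$ and from $y'$ otherwise. After finitely many steps we pass the other point, overshooting it by at most $\sup|\beta_k-\mathrm{id}|$. Each step changes $h_k$ by $c_k$. Letting $k\to\infty$ shows that $y\mapsto\Delta_\delta\nu(y-u^*-\delta)$ is monotone on $Z'$. The interval $Z'-u^*-\delta$ contains $T'$.

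*Step 5: conclusion.* For every generic $\delta$, we have shown that $\Delta_\delta F$ is monotone on $U'$ or $\Delta_\delta\nu$ is monotone on $T'$. By Lemma A.1, $F$ is convex or concave on $U'$, or $\nu$ is convex or concave on $T'$. In the first case we are done.

In the second case, shrink the cell around $(x_0,y_0)$ so that $T_0\subset T'$. Then (B.3) has one sign for all $x<x'$ and $y<y'$ in the cell. By the right side of (A.4), $\Delta_\varepsilon\mu$ is monotone on a fixed neighbourhood of $x_0-g(y_0)$ for all small $\varepsilon$. So $\mu$ is convex or concave there.

Shrink the cell again and fix $y\ne y'$ in $Z$. Then (A.4) gives $\psi_1\circ f=\psi_2+c$, where
$$\psi_1(u)=\nu(y-u)-\nu(y'-u),\qquad\psi_2(x)=\mu(x-g(y))-\mu(x-g(y')).$$
Both are differences of convex functions. Both are strictly monotone, since $\nu$ and $\mu$ are convex or concave and nowhere affine. Hence $f=\psi_1^{-1}\circ(\psi_2+c)$ is tame on a subinterval. ∎

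**Lemma B.6 (gain of one derivative).** *Let $m\ge0$. On an open rectangle in $\Omega$, let $f$ and $g$ be tame and $C^{m+1}$, with $f'(x)g'(y)\ne1$. If $\xi,\eta,\nu,\mu$ are $C^m$ on the corresponding intervals, then they are $C^{m+1}$.*

*Proof.* Let $F=f^{-1}$ and $s(u,t)=F(u)-g(u+t)$. Equation (A.4) reads
$$\nu(t)=\mu(s(u,t))+\eta(u+t)-\xi(F(u)).$$
Multiply by $\partial_us=F'(u)-g'(u+t)\neq0$ and integrate over a short interval $[u_1,u_2]$:
$$\begin{aligned}\nu(t)\,\big(s(u_2,t)-s(u_1,t)\big)={}&\int_{s(u_1,t)}^{s(u_2,t)}\mu-\int_{u_1+t}^{u_2+t}\eta g'+c\\&+\int_{u_1}^{u_2}\eta(u+t)F'(u)\,du+\int_{u_1}^{u_2}g'(u+t)\,\xi(F(u))\,du.\end{aligned}$$
The factor on the left is nonzero and $C^{m+1}$ in $t$. The first two integrals are $C^{m+1}$.

The third integral is $C^{m+1}$ by integration by parts, since $F'$ has bounded variation. For $m\ge1$, the same argument applies to the fourth. For $m=0$, Fubini's theorem shows that the fourth has derivative
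$$\int_{u_1+t}^{u_2+t}\xi(F(y-t))\,dg'(y).$$
This is continuous in $t$, because the measure $dg'$ has no atoms.

So $\nu$ is $C^{m+1}$, and by symmetry so is $\mu$. The claim for $\xi$ and $\eta$ follows from (A.4). ∎

**Proposition B.7 (dichotomy).** *Either we have row 4, or there is a cell on which $f,g,\xi,\eta,\nu,\mu$ are $C^\infty$ and $f'(x)g'(y)\ne1$.*

*Proof.* By Lemma B.3, we may assume that $s_{t_0}$ is non-constant on a component of $A^\circ$ for some $t_0\in T$. Its range there is a nondegenerate interval in $S$. Take an interior value of this interval, and a boundary point $x_0$ of the corresponding level set within the component. By (B.1), $(x_0,f(x_0)+t_0)$ lies in a cell, and $s_{t_0}$ is not constant near $x_0$.

By Lemmas B.5 and B.4, $f$ and $g$ are $C^1$ on this cell. Since $s_{t_0}'=1-f'g'$, there is a smaller cell on which $f'g'\ne1$. By Lemma B.5, we may shrink it so that $f$ and $g$ are tame. Now apply Lemmas B.6 and B.4 alternately. ∎

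## Appendix C: The smooth solutions

The differentiation below is in the spirit of Hoyer et al. (2009) and Zhang and Hyvärinen (2009). In addition, we must rule out that a smooth solution on one cell is continued by something else.

Consider the equation
$$(\log|\nu''|)''=\kappa\,\nu'',\qquad\nu''\neq0,\tag{C.1}$$
with constant $\kappa$. If $\kappa=0$, then $\nu''=ce^{\beta t}$. If $\kappa\ne0$, put $E=|\nu''|^{-1/2}$. Then $EE''-E'^2$ is a nonzero constant, and differentiating shows that $E''/E$ is constant. So
$$\nu=-\tfrac2\kappa\log E+\text{affine},\qquad E''=\lambda E.\tag{C.2}$$
In both cases $\nu$ is analytic. At a finite endpoint of its interval, either $\nu''$ has a finite nonzero limit, or $E\to0$ and $|\nu|\to\infty$.

**Lemma C.1 (continuation).** *In the second case of Proposition B.7, both $\nu$ and $\mu$ solve (C.1) on all of $J$, with the same $\kappa$. In the one-sided case, both are unbounded at $0$. Moreover, $f$ and $g$ are $C^\infty$ with nonzero derivatives, and*
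$$\nu''(t)f'(x)=\mu''(s)g'(y)\quad\text{on }\Omega.\tag{C.3}$$

*Proof.* Choose $(x_0,y_0)$ in the smooth cell with $\nu''(t_0)\ne0$, where $t_0=y_0-f(x_0)$. Let $A_1$ and $B_1$ be the components of $A^\circ$ and $B^\circ$ containing $x_0$ and $y_0$.

*Step 1.* Since $t_0$ is interior to $T$, every point $(x,f(x)+t_0)$ with $x\in A_1$ lies in a cell. If $f$ is smooth on a subinterval of the horizontal side of this cell, two applications of Lemma B.4 show that it is smooth on the whole side, with $f'\ne0$. By connectedness, this holds throughout $A_1$. The same is true of $g$ on $B_1$.

*Step 2.* Consider the open set of $t\in J$ such that $\nu$ is smooth near $t$, $\nu''(t)\ne0$, and $s_t$ is non-constant on $A_1$. Let $J_1$ be its component containing $t_0$. The closure of $J_1$ in $J$ is an interval in $T$. By (B.1), $f(A_1)+t\subset B_1$ for all $t$ in this closure.

On $\Omega_1=\{x\in A_1,\ t\in J_1\}$, the distributional derivative $\partial_x\partial_yL=-\nu''(t)f'(x)$ is smooth. In the coordinates $(x,v)=(x,g(y))$, the mixed derivative of $L$ is $-\mu''(x-v)$. So $\mu$ is smooth on the range of $s$ over $\Omega_1$, and (C.3) holds on $\Omega_1$.

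Take logarithms of absolute values in (C.3), apply $\partial_x\partial_y$, and divide by (C.3). This gives
$$\frac{(\log|\nu''|)''}{\nu''}(t)=\frac{(\log|\mu''|)''}{\mu''}(s).$$
Every $t\in J_1$ is attained at a point of $\Omega_1$ with $f'g'\ne1$, where $(t,s)$ are local coordinates. So both sides equal a constant $\kappa$ on $\Omega_1$.

In particular, $\nu$ and $\mu$ are analytic on the ranges of $t$ and $s$ over $\Omega_1$. Subtract (A.4) at two nearby values of $x$ and use $\mu''\ne0$. The inverse function theorem then shows that $g$ is analytic on the interval $f(A_1)+J_1$.

*Step 3.* Suppose that $\nu''$ has a finite nonzero limit $c$ at a finite endpoint $t_1$ of $J_1$. We first show that $s_{t_1}$ is constant on $A_1$. If $t_1\notin J$, we are in the one-sided case with $t_1=0$, and $x-g(f(x))=0$. If $t_1\in J$ and $s_{t_1}$ were non-constant, Lemma B.6 would make $\nu$ smooth near $t_1$. Then $t_1$ would belong to $J_1$, which is false.

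So $s_{t_1}\equiv s^*$, and $f'(x)\,g'(f(x)+t_1)=1$ on $A_1$. As $t\to t_1$ in $J_1$, the value $s_t(x)$ tends to $s^*$ continuously and strictly monotonically. The side from which it approaches does not depend on $x$. By (C.3), the corresponding one-sided limit of $\mu''$ at $s^*$ equals $cf'(x)^2$ for every $x\in A_1$.

Hence $f'$ is constant on $A_1$, and $g'=1/f'$ on $f(A_1)+t_1$. By analyticity, this extends to $f(A_1)+J_1$. That contradicts $f'(x_0)g'(y_0)\ne1$.

*Step 4.* Thus $\nu$ is unbounded at every finite endpoint of $J_1$. Since $\nu$ is continuous on $J$, we get $J_1=J$. By symmetry, the same holds for $\mu$, and the constants agree by Step 2. Therefore $T=S=J$, $A_1=I$, $B_1=K$ and $\Omega_1=\Omega$. ∎

**Proof of Theorem 2.3.** In each row of Table 1, fixing $x$ gives a multiple of the stated noise density at $y-f(x)$. Rows 1–5 keep their form when $x$ and $y$ are exchanged. In row 6, fixing $y$ gives an exponential density on a half-line, with a rate that does not depend on $y$. So all rows are reversible. The conditional law of $Y$ given $X$ determines the mechanism and the noise up to a constant.

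Conversely, let the pair be reversible. By Lemmas A.2–A.4 and Proposition B.7, it remains to treat the situation of Lemma C.1.

We use the following observation. Let $\omega_1$ and $\omega_2$ each be the identity or the exponential function. Suppose that a function $G$ on $\Omega$ is affine in $\omega_1(x)$ for fixed $y$, and affine in $\omega_2(y)$ for fixed $x$. Then
$$G=c_0+c_1\omega_1(x)+c_2\omega_2(y)+c_3\omega_1(x)\omega_2(y).\tag{C.4}$$
This holds on each rectangle, and the coefficients agree because $\Omega$ is connected.

*Case $\kappa=0$.* Here $\nu''=ce^{\beta t}$ and $\mu''=c'e^{\alpha s}$, so we are in the two-sided case. By (C.3),
$$e^{-\alpha g(y)}g'(y)=c''e^{\beta y}\quad\text{on }\mathbb R,\qquad c''\neq0.$$
If $\beta=0\ne\alpha$, then $e^{-\alpha g}$ is a positive non-constant affine function on $\mathbb R$, which is impossible. The case $\alpha=0\ne\beta$ is symmetric.

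If $\alpha=\beta=0$, all second derivatives of $L$ are constant, and we have row 1.

Otherwise, rescale so that $\alpha=\beta=1$. For suitable $a$ and $b$, the function $G=ax+by-L$ has the form (C.4) with $\omega_1=\omega_2=\exp$. The coefficient $c_2+c_3e^x$ of $e^y$ is a positive multiple of $e^{-f(x)}$. So $c_3>0$ and $c_2\ge0$, and likewise $c_1\ge0$. A shift gives $c_3=1$, which is row 2.

*Case $\kappa\ne0$, two-sided.* In (C.2), $E$ is positive on $\mathbb R$ and $\log E$ is not affine. So $\lambda>0$, and $E$ is a combination of $e^{\pm\sqrt\lambda t}$ with positive coefficients. After affine changes we have, up to constants,
$$\nu(t)=bt-\gamma\log(1+e^t),\qquad\mu(s)=as-\gamma\log(1+e^s),\qquad\gamma=2/\kappa.$$
Integrability gives $\gamma>0$. The function $G=\exp((ax+by-L)/\gamma)$ has the form (C.4) with $\omega_1=\omega_2=\exp$. Its positivity on $\mathbb R^2$ gives $c_i\ge0$. The dependence of $X$ and $Y$ gives $c_0c_3\ne c_1c_2$. This is row 3.

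*Case $\kappa\ne0$, one-sided.* Now $E(0)=0$ and $E>0$ on $(0,\infty)$. So $E$ is a multiple of $t$ or of $\sinh(\sqrt\lambda t)$. After rescaling, and with $\gamma=-2/\kappa$, we have up to a constant
$$\nu(t)=\gamma\log t-bt\qquad\text{or}\qquad\nu(t)=\gamma\log(e^t-1)-bt.$$
The same alternative holds for $\mu$, with $a$ in place of $b$.

Put $G=\exp((L+ax+by)/\gamma)$. For fixed $x$, it is a positive multiple of $\omega_2(y)-\omega_2(f(x))$. For fixed $y$, it is a positive multiple of $\omega_1(x)-\omega_1(g(y))$. So $G$ has the form (C.4), and this expression vanishes on the graph of $f$. Moreover, $c_2+c_3\omega_1>0$ on $I$ and $c_1+c_3\omega_2>0$ on $K$. In particular, $c_3\ge0$.

If $c_3=0$, then $\omega_2(f(x))\to-\infty$ as $x\to\infty$. So $\omega_2$ is the identity, and by symmetry so is $\omega_1$. Then $f$ is affine on $I=\mathbb R$, contrary to Lemma B.1.

Hence $G\propto(\omega_1-k_1)(\omega_2-k_2)-c$, where the two factors are positive on $I$ and $K$, and $c>0$. Letting $x\to\infty$ along the graph of $f$ gives $k_2=\inf_K\omega_2$. So $K=\{\omega_2>k_2\}$, and $k_2\ge0$ if $\omega_2=\exp$. After a shift of $Y$, the factor $\omega_2-k_2$ is a positive multiple of $y$, $e^y$ or $e^y-1$. The same holds in $x$. This is row 5, and Theorem 2.3 is proved. ∎

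## Appendix D: Proofs for $d$ variables

**Proof of Theorem 3.2.** Every supergraph of $\mathcal G_0$ is compatible, with $g^j=f^j$.

For the converse, we record one fact for each part of Setting 2. Under (a), the joint law is equivalent to the product of its marginals. Indeed, it has a positive density with respect to the product of the root laws and Lebesgue measure on the other coordinates. Under (b), the joint density is positive exactly on an open set. So the segment condition for an edge also holds for all nearby parallel segments.

Let $\mathcal G$ be compatible, with residuals $M^j$, and let $k$ be a sink of $\mathcal G$. The vector $\mathbf X^{-k}$ of the other variables is a function of the other residuals. Hence $M^k$ is independent of $\mathbf X^{-k}$.

*Step 1: $k$ is a sink of $\mathcal G_0$.* Suppose not. Number the nodes in a topological order of $\mathcal G_0$, let $j$ be the last child of $k$, and put $\mathbf Z=(X^i)_{i<j,\,i\ne k}$. The variables after $j$ are functions of $(\mathbf Z,X^j)$ and of $(N^i)_{i>j}$. So the conditional law of $X^k$ given $\mathbf X^{-k}$ depends only on $(\mathbf Z,X^j)$.

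This conditional law is the law of $M^k$ shifted by $g^k(\mathbf{PA}^k_{\mathcal G})$. By (A.1), the shift a.s. equals a Borel function $g(X^j,\mathbf Z)$. For almost every $\mathbf z$, conditionally on $\mathbf Z=\mathbf z$, we thus have
$$X^j=f^j(X^k,\mathbf z)+N^j,\qquad X^k=g(X^j,\mathbf z)+M^k,$$
with $N^j$ independent of $X^k$ and $M^k$ independent of $X^j$.

For a set of $\mathbf z$ of positive probability, this pair satisfies Setting 1 and is not in Table 1. Under (a), this holds because the conditional law of $X^k$ is equivalent to its marginal law. Under (b), its support contains an interval on which $f^j(\cdot,\mathbf z)$ is non-constant, and $N^j$ is not exceptional. Both cases contradict Theorem 2.3.

*Step 2: the parents of $k$.* Now $N^k$ is also independent of $\mathbf X^{-k}$. Comparing the two descriptions of the conditional law of $X^k$ shows that $f^k(\mathbf{PA}^k_{\mathcal G_0})-g^k(\mathbf{PA}^k_{\mathcal G})$ is a.s. constant.

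Suppose that $i$ is a parent of $k$ in $\mathcal G_0$ but not in $\mathcal G$. Under (a), Fubini's theorem shows that almost every section of $f^k$ in the $i$-th variable is a.s. constant. Under (b), continuity shows that $f^k$ is constant along the segment belonging to the edge $i\to k$. Both conclusions contradict Setting 2.

*Step 3.* Delete $k$ from both graphs. Setting 2 and compatibility persist for the remaining variables, and induction on $d$ gives $\mathcal G\supseteq\mathcal G_0$. ∎

**Proof of Corollary 3.3.** Let $\Theta(\mathcal G)$ be the population dHSIC of the residuals $X^j-\mathbb E(X^j\mid\mathbf{PA}^j_{\mathcal G})$. If $\mathcal G\supseteq\mathcal G_0$, no parent of $j$ in $\mathcal G$ is a descendant of $j$ in $\mathcal G_0$. The residuals are then $N^j-\mathbb EN^j$, so $\Theta(\mathcal G)=0$. Otherwise $\Theta(\mathcal G)>0$ by Theorem 3.2.

Since $h$ is Lipschitz, replacing the estimated residuals by the exact ones changes $\widehat\Theta_n(\mathcal G)$ by at most a constant times their average absolute difference. This tends to zero in mean. The law of large numbers for bounded V-statistics then gives $\widehat\Theta_n(\mathcal G)\to\Theta(\mathcal G)$ in probability. There are finitely many DAGs, and some fully connected DAG contains $\mathcal G_0$. This proves part 1.

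A bootstrap sample is iid from a product law, so $h$ has mean zero on tuples of distinct indices. The fraction of index tuples with a repetition is at most $\binom{2d}{2}/n$. By Markov's inequality, the critical value is at most $4\binom{2d}{2}/(\alpha n)$. This tends to zero, which proves part 2. ∎
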